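\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\rin}{r_{\mathrm{in}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Sharp bounds for Neumann heat traces]{Sharp bounds and three-term asymptotics for Neumann heat traces in convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the remainder in the two-term expansion of the Neumann heat trace of a bounded convex domain is positive for all times, and we bound it from above and below by Gaussian averages of a single geometric measure. In particular, the exponent $1/2-\epsilon$ in a uniform bound of Frank and Larson is improved to the optimal value $1$. We also prove that the expansion has a third term for every bounded convex domain, with no regularity assumption, and we compute it. The proofs rest on a pointwise comparison with a half-space and on an exact formula for the remainder as a boundary integral with nonnegative integrand.
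\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The heat trace}

Throughout, $d\geq2$ and, unless stated otherwise, $\Omega\subset\R^d$ is nonempty, open, bounded and convex. We write $-\Delta_\Omega$ for its Neumann Laplacian, that is, the operator in $L^2(\Omega)$ associated with the Dirichlet integral on $H^1(\Omega)$. The subject of this paper is the remainder
\[
R_\Omega(t):=(4\pi t)^{d/2}\Tr(e^{t\Delta_\Omega})-|\Omega|-\frac{\sqrt{\pi t}}{2}\,\Haus^{d-1}(\partial\Omega),\qquad t>0.
\]

If $\partial\Omega$ is smooth, then as $t\to0$ the quotient $R_\Omega(t)/t$ tends to one third of the integral over $\partial\Omega$ of the sum of the principal curvatures \cite{MS,BG}. For a polygon $\Pi\subset\R^2$ with interior angles $\theta_i$ one has instead
\begin{equation}\label{eq:polygon}
\lim_{t\to0}\frac{R_\Pi(t)}{t}=\sum_i\frac{\pi^2-\theta_i^2}{6\theta_i};
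\end{equation}
see \cite{NRS}, \cite[Theorem 1.1]{Ma} and the references there. For bounded Lipschitz sets, Brown \cite{Br} proved that $R_\Omega(t)=o(\sqrt t)$. Applications to Riesz means and shape optimization \cite{FLinv,FLcpam} call for bounds that are uniform over all convex sets. The best such bound we know of is the following theorem of Frank and Larson. In it, $d_\Omega(x):=\dist(x,\Omega^c)$, and $\rin:=\sup_\Omega d_\Omega$ is the inradius.

\begin{theorem}[{\cite[Theorem 1.2]{FL}}]\label{thm:FL}
For all $\epsilon>0$ and $t>0$,
\[
|R_\Omega(t)|\leq C_{d,\epsilon}\,\Haus^{d-1}(\partial\Omega)\sqrt t\,\biggl[\Bigl(\frac{\sqrt t}{\rin}\Bigr)^{1/2-\epsilon}+\Bigl(\frac{\sqrt t}{\rin}\Bigr)^{d-1}\biggr].
\]
\end{theorem}

Our first result gives the optimal exponent and the sign of the remainder. Let $\kappa_j$ be the volume of the unit ball in $\R^j$. The intrinsic volumes $v_j(\Omega)>0$ are defined by Steiner's formula $|\Omega+B_s|=\sum_{j=0}^d\kappa_jv_{d-j}(\Omega)s^j$.

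\begin{theorem}\label{thm:main}
There are constants $c_d,C_d>0$, depending only on $d$, such that for all $t>0$
\[
c_d\sum_{j=2}^dv_{d-j}(\Omega)\,t^{j/2}\leq R_\Omega(t)\leq C_d\,\Haus^{d-1}(\partial\Omega)\sqrt t\,\biggl[\frac{\sqrt t}{\rin}+\Bigl(\frac{\sqrt t}{\rin}\Bigr)^{d-1}\biggr].
\]
\end{theorem}

For fixed $\Omega$ and small $t$, Theorem \ref{thm:FL} gives $R_\Omega(t)=O(t^{3/4-\epsilon})$. By Theorem \ref{thm:main} the remainder is exactly of order $t$, so there is no convex set for which the new exponent can be increased. For a ball the two bounds are comparable for all $t$.

The positivity of $R_\Omega$ says that the heat trace always exceeds its two-term approximation. Kr\"oger's inequality \cite{Kr} gives the corresponding statement for the volume term alone, and \cite{FLcpam} adds a perimeter term with an unspecified constant. Here both constants are sharp.

Theorem \ref{thm:main} follows from a two-sided estimate which describes $R_\Omega(t)$ for each individual set and each time. Let $\delta(x):=\dist(x,\Omega)-d_\Omega(x)$ be the signed distance, and let
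\[
P(s):=\Haus^{d-1}(\partial\{\delta<s\}),\qquad s\in\R,
\]
be the perimeter of the inner ($s<0$) or outer ($s>0$) parallel set. This function is nondecreasing and vanishes for $s\leq-\rin$, so it defines a measure $dP$ on $\R$.

\begin{theorem}\label{thm:twosided}
There is a constant $C_d$, depending only on $d$, such that for all $t>0$
\[
\frac{\sqrt t}{C_d}\int_\R e^{-C_ds^2/t}\,dP(s)\leq R_\Omega(t)\leq C_d\sqrt t\int_\R e^{-s^2/(30t)}\,dP(s).
\]
\end{theorem}

Since $R_\Omega(t)/t$ stays between two positive constants as $t\to0$, one may ask whether it converges. It always does. For $p\in\partial\Omega$ let $T_p:=\bigcup_{\lambda>0}\lambda(\Omega-p)$ be the open tangent cone. We call $p$ \emph{regular} if $T_p$ is a half-space. We call it a \emph{ridge point} if $T_p$ is congruent to $W_\theta\times\R^{d-2}$, where $W_\theta$ is a planar sector of angle $\theta=\theta(p)\in(0,\pi)$. The set of ridge points is denoted by $\Sigma$.

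\begin{theorem}\label{thm:third}
For every bounded, open and convex set $\Omega\subset\R^d$,
\[
\lim_{t\to0}\frac{R_\Omega(t)}{t}=\frac{2\pi}{3}\,v_{d-2}(\Omega)+\int_\Sigma\frac{(\pi-\theta)^2}{6\theta}\,d\Haus^{d-2}<\infty.
\]
\end{theorem}

In the plane this reads
\[
\Tr(e^{t\Delta_\Omega})=\frac{|\Omega|}{4\pi t}+\frac{\Haus^1(\partial\Omega)}{8\sqrt{\pi t}}+\frac16+\sum_{p\in\Sigma}\frac{(\pi-\theta(p))^2}{24\pi\,\theta(p)}+o(1).
\]
The corners may be dense in $\partial\Omega$, and the curvature may have a singular continuous part. In particular, the Neumann spectrum of a planar convex set determines whether its boundary is $C^1$. That corners can be heard among piecewise smooth domains was shown in \cite{LR,NRS}.

We do not determine the best constants in Theorem \ref{thm:main}. In particular, we do not know whether $R_\Omega(t)\geq\frac{2\pi}3v_{d-2}(\Omega)\,t$ for all $t>0$.

\subsection{The heat kernel}

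Let $k_\Omega(t,x,y)$ be the integral kernel of $e^{t\Delta_\Omega}$, and set
\[
g_t(x):=(4\pi t)^{-d/2}e^{-|x|^2/(4t)},\qquad V_\Omega(x,\rho):=|\Omega\cap B_\rho(x)|.
\]
As in \cite{Br,FL}, we compare $k_\Omega$ with the kernel of a half-space. In \cite{FL} this is done where the boundary is flat up to an error $\epsilon$, and the rest of the boundary layer is estimated by its size. Up to logarithms, the relative error is then $\epsilon+\sqrt t/(\epsilon\rin)$, which explains the exponent $1/2$. We avoid this loss by a comparison that holds at every point and is linear in the deviation from a half-space.

\begin{theorem}\label{thm:kernel}
Let $x\in\Omega$, let $x_0\in\partial\Omega$ satisfy $|x-x_0|=d_\Omega(x)$, and let $H_x:=\{y:(y-x_0)\cdot(x_0-x)<0\}$. Then for all $t>0$
\[
0\leq k_\Omega(t,x,x)-\frac{1+e^{-d_\Omega(x)^2/t}}{(4\pi t)^{d/2}}\leq\frac{C_d}{V_\Omega(x,\sqrt t)}\int_{H_x\setminus\Omega}g_{t/2}(y-x)\,dy.
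\]
\end{theorem}

This gives the upper bounds on $R_\Omega$. It does not give positivity, because the integral of $e^{-d_\Omega^2/t}$ is smaller than the perimeter term. For the lower bounds and for Theorem \ref{thm:third} we use an identity.

Let $\sigma$ be the restriction of $\Haus^{d-1}$ to $\partial\Omega$. Let $\nu$ be a Borel choice of outer unit normals of supporting hyperplanes; it is unique at regular points, hence $\sigma$-almost everywhere. For $y,z\in\partial\Omega$ we use throughout the abbreviations
\begin{equation}\label{eq:abr}
r:=|y-z|,\quad a:=(z-y)\cdot\nu(z),\quad b:=(y-z)\cdot\nu(y),\quad\gamma:=\nu(y)\cdot\nu(z).
\end{equation}
By convexity, $0\leq a,b\leq r$. For $s>0$ put
\begin{align}
M_s(u)&:=e^{u^2/(4s)}\int_u^\infty e^{-\tau^2/(4s)}\,d\tau=\int_0^\infty e^{-(\tau^2+2u\tau)/(4s)}\,d\tau,\label{eq:M}\\
Q_s&:=2ab+(b-a)\bigl(M_s(a)-M_s(b)\bigr)+(1+\gamma)\bigl(aM_s(a)+bM_s(b)\bigr).\label{eq:Q}
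\end{align}
The function $M_s$ is positive and decreasing, with $M_s(0)=\sqrt{\pi s}$. Hence \emph{each of the three terms of $Q_s$ is nonnegative}.

\begin{theorem}\label{thm:identity}
For all $t>0$,
\[
R_\Omega(t)=(4\pi t)^{d/2}\int_0^t\iint k_\Omega(t-s,y,z)\,g_s(y-z)\,\frac{Q_s}{8s}\,d\sigma(y)\,d\sigma(z)\,ds.
\]
\end{theorem}

Iterated boundary integrals are a classical tool for heat traces; see \cite{BB}. Here the iteration is stopped after two steps with the exact kernel $k_\Omega$ kept inside, and the sign appears on symmetrizing in $y$ and $z$.

In Section \ref{sec:trace} we deduce Theorems \ref{thm:main} and \ref{thm:twosided} from Theorems \ref{thm:kernel} and \ref{thm:identity}. The latter two are proved in Section \ref{sec:kernel}, after the preliminaries of Section \ref{sec:prelim}. Theorem \ref{thm:third} is proved in Section \ref{sec:third}, and the purely geometric lemmas are in Appendix \ref{app}. The constants implicit in $\lesssim$ and $\gtrsim$ depend only on $d$ and on any subscripts shown. Balls with no specified center are centered at the origin.

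\section{Two-sided bounds for the trace}\label{sec:trace}

Since $R_\Omega(t)=t^{d/2}R_{\Omega/\sqrt t}(1)$, it suffices to prove Theorem \ref{thm:twosided} for $t=1$. The function $\delta$ is convex, so $\mu:=\Delta\delta$ is a nonnegative measure on $\R^d$. By Lemma \ref{lem:mu} its image under $\delta$ is $dP$, which allows us to localize both inequalities.

\subsection{The upper bound in Theorem \ref{thm:twosided}}

Fix $x\in\Omega$, let $x_0$ be as in Theorem \ref{thm:kernel}, and put $\ell(y):=(y-x_0)\cdot(x_0-x)/d_\Omega(x)$. Then $H_x=\{\ell<0\}$, $\ell\leq\delta$ and $\ell(x)=\delta(x)$.

On $H_x\setminus\Omega$ we have $\ell<0\leq\delta$. Hence $B_\rho(x)\cap H_x\setminus\Omega$ lies in a slab of width $\sup_{B_\rho(x)}(\delta-\ell)$, and by Lemma \ref{lem:mu}(c) its volume is $\lesssim\rho\,\mu(B_{2\rho}(x))$. This set is empty if $\rho\leq d_\Omega(x)$. The layer cake formula therefore gives
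\begin{align*}
\int_{H_x\setminus\Omega}g_{1/2}(y-x)\,dy&\lesssim\int_{d_\Omega(x)}^\infty\rho^2e^{-\rho^2/2}\mu(B_{2\rho}(x))\,d\rho\\
&\lesssim\int_{\R^d}e^{-(\delta(w)^2+|w-x|^2)/30}\,d\mu(w).
\end{align*}
In the last step we used that $\rho\geq d_\Omega(x)$ and $|w-x|<2\rho$ imply $\delta(w)^2+|w-x|^2\leq13\rho^2$.

Next we use a covering argument like that of \cite[Proposition A.6]{FL}. Tile $\R^d$ by congruent cubes $q$ of diameter $1/2$. For $x\in q$ we have $V_\Omega(x,1)\geq|q\cap\Omega|$, so $\int_{q\cap\Omega}V_\Omega(x,1)^{-1}dx\leq1$. Summing over the cubes, we find
\[
\int_\Omega\frac{e^{-|w-x|^2/30}}{V_\Omega(x,1)}\,dx\lesssim1\qquad\text{for all }w\in\R^d.
\]
Finally, by the coarea formula,
\[
\int_\Omega e^{-d_\Omega(x)^2}dx=\int_0^\infty e^{-s^2}P(-s)\,ds\leq\frac{\sqrt\pi}2\,\Haus^{d-1}(\partial\Omega).
\]
Integrating the upper bound of Theorem \ref{thm:kernel} over $\Omega$, we conclude that
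\[
R_\Omega(1)\lesssim\int_{\R^d}e^{-\delta^2/30}\,d\mu=\int_\R e^{-s^2/30}\,dP(s).
\]

\subsection{The lower bound in Theorem \ref{thm:twosided}}

With the notation \eqref{eq:abr}, set
\begin{equation}\label{eq:E}
E(y,z):=\frac{ab}{r^d}+(1+\gamma)\frac{a+b}{r^{d-1}}.
\end{equation}

\emph{Step 1. Removing the heat kernel.}
Let $s_0:=\min\{r^2,1/2\}$ and $s\in[s_0/2,s_0]$. Then $g_s(y-z)\gtrsim r^{-d}e^{-r^2}$ and, by Lemma \ref{lem:LY}, $k_\Omega(1-s,y,z)\gtrsim e^{-r^2}/V_\Omega(z,1)$. Restricting the last integral in \eqref{eq:M} to $\tau\leq s/r$ gives
\[
\min\{M_s(a),M_s(b)\}\geq M_s(r)\gtrsim s/r\gtrsim re^{-r^2},
\]
so that $Q_s\gtrsim e^{-r^2}r^dE(y,z)$. The integrand in Theorem \ref{thm:identity} is nonnegative, so we may keep only these values of $s$ and obtain
\begin{equation}\label{eq:lower}
R_\Omega(1)\gtrsim\iint\frac{e^{-3r^2}}{V_\Omega(z,1)}\,E(y,z)\,d\sigma(y)\,d\sigma(z).
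\end{equation}

\emph{Step 2. Summing local estimates.}
Let $L$ be the constant of Lemma \ref{lem:geom}. For an integer $n\geq1$, choose a maximal $n$-separated set $\{p_j\}\subset\partial\Omega$. The balls $B_{2n}(p_j)$ cover $\{|\delta|<n\}$, and the balls $B_{2Ln}(p_j)$ have overlap $\lesssim1$. For $y,z\in\partial\Omega\cap B_{2Ln}(p_j)$ we have $r\leq4Ln$ and, by \eqref{eq:basic},
\[
V_\Omega(z,1)\leq V_\Omega(p_j,2Ln+1)\lesssim V_\Omega(p_j,2n).
\]
Lemma \ref{lem:geom} with $\rho=2n$ and \eqref{eq:lower} now yield
\[
\mu(\{|\delta|<n\})\leq\sum_j\mu(B_{2n}(p_j))\lesssim n^{d-1}e^{48L^2n^2}R_\Omega(1).
\]
Consequently,
\[
\int_\R e^{-49L^2s^2}dP(s)\leq\sum_{n\geq1}e^{-49L^2(n-1)^2}\mu(\{|\delta|<n\})\lesssim R_\Omega(1),
\]
which finishes the proof of Theorem \ref{thm:twosided}.\qed

\subsection{Proof of Theorem \ref{thm:main}}

By Theorem \ref{thm:twosided} and Steiner's formula,
\[
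R_\Omega(t)\gtrsim\sqrt t\,\bigl(P(\sqrt t)-P(0)\bigr)=\sum_{j=2}^dj\kappa_jv_{d-j}(\Omega)\,t^{j/2}.
\]
In the other direction, Theorem \ref{thm:twosided} and the layer cake formula give
\[
R_\Omega(t)\lesssim\sqrt t\int_0^\infty\bigl(P(u\sqrt t)-P(-u\sqrt t)\bigr)\,u\,e^{-u^2/30}\,du.
\]
By Lemma \ref{lem:mu}(b), $P(s)-P(-s)\lesssim P(0)\bigl[s/\rin+(s/\rin)^{d-1}\bigr]$ for all $s>0$. Inserting this proves the upper bound.\qed

\section{Preliminary facts about the heat kernel}\label{sec:prelim}

In the first two lemmas the sets are nonempty, open and convex, but may be unbounded. The closure of such a set, with the Euclidean distance and Lebesgue measure, is an $\mathrm{RCD}^*(0,d)$ space whose heat flow is the Neumann heat flow. We can therefore quote results from that setting, which require no smoothness. The first is due to Li and Yau \cite{LY} in the smooth case.

\begin{lemma}[{\cite[Theorem 1.1 and Section 2.2]{JLZ}}]\label{lem:LY}
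The kernel $k_\Omega$ is symmetric, extends continuously to $(0,\infty)\times\overline\Omega\times\overline\Omega$, and satisfies $\int_\Omega k_\Omega(t,x,y)\,dy=1$ and
\[
\frac{e^{-|x-y|^2/(3t)}}{V_\Omega(x,\sqrt t)}\lesssim k_\Omega(t,x,y)\lesssim\frac{e^{-|x-y|^2/(5t)}}{V_\Omega(x,\sqrt t)}.
\]
\end{lemma}

\begin{lemma}[{\cite[Theorem 3.3]{AHT}}]\label{lem:conv}
Suppose that $\overline{\Omega_n}\to\overline\Omega$ locally in the Hausdorff sense, and that $x_n,y_n\in\overline{\Omega_n}$ converge to $x,y$. Then $k_{\Omega_n}(t,x_n,y_n)\to k_\Omega(t,x,y)$ for every $t>0$.
\end{lemma}

From now on $\Omega$ is bounded again. By Lemma \ref{lem:LY} and \eqref{eq:basic}, for $0<s\leq T$ and $x,y\in\overline\Omega$,
\begin{equation}\label{eq:crude}
k_\Omega(s,x,y)\lesssim_{\Omega,T}\frac{e^{-|x-y|^2/(5s)}}{s^{d/2}},\qquad\int\frac{e^{-|x-z|^2/(5s)}}{s^{d/2}}\,d\sigma(z)\lesssim s^{-1/2}.
\end{equation}
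We need Duhamel's formula at boundary points as well as at interior points.

\begin{lemma}\label{lem:duhamel}
If $U\in C^\infty((0,\infty)\times\R^d)$, $0<\epsilon<t$ and $x\in\overline\Omega$, then
\begin{align*}
U(t,x)&=\int_\Omega k_\Omega(t-\epsilon,x,y)U(\epsilon,y)\,dy+\int_\epsilon^t\!\int_\Omega k_\Omega(t-s,x,y)(\partial_s-\Delta)U(s,y)\,dy\,ds\\
&\quad+\int_\epsilon^t\!\int k_\Omega(t-s,x,y)\,\partial_\nu U(s,y)\,d\sigma(y)\,ds.
\end{align*}
\end{lemma}

\begin{proof}
By the semigroup property, $u(s):=k_\Omega(t-s,x,\cdot)$ is a smooth function of $s<t$ with values in the domain of $\Delta_\Omega$, and $\dot u=-\Delta_\Omega u$. Hence, by the divergence theorem,
\[
\frac d{ds}\int_\Omega uU\,dy=\int_\Omega(\nabla u\cdot\nabla U+u\,\partial_sU)\,dy=\int_\Omega u\,(\partial_s-\Delta)U\,dy+\int u\,\partial_\nu U\,d\sigma.
\]
By \eqref{eq:crude}, the right side is integrable over $(\epsilon,t)$, and the probability measures $u(s)\,dy$ concentrate at $x$ as $s\to t$. Integrating in $s$ gives the claim.
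\end{proof}

\section{Proof of Theorems \ref{thm:kernel} and \ref{thm:identity}}\label{sec:kernel}

\subsection{Comparison with a half-space}

The first step below is a variant of the argument behind the partial domain monotonicity of Neumann heat kernels; see Chavel \cite{Ch} and also Kendall \cite{Ke}.

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
\emph{Step 1. The lower bound.}
A supporting hyperplane of $\Omega$ at $x_0$ also supports $B_{d_\Omega(x)}(x)$, so $\Omega\subset H_x$. Let $x^*:=2x_0-x$ and
\[
U(s,y):=k_{H_x}(s,x,y)=g_s(y-x)+g_s(y-x^*).
\]
For $y\in\partial\Omega$, the identity $y-x^*=2(y-x_0)-(y-x)$ gives
\[
-2s\,\partial_\nu U=(y-x)\cdot\nu(y)\,\bigl(g_s(y-x)-g_s(y-x^*)\bigr)+2(y-x_0)\cdot\nu(y)\,g_s(y-x^*).
\]
Both scalar products are nonnegative by convexity, and $|y-x|\leq|y-x^*|$ since $y\in\overline{H_x}$. Thus $\partial_\nu U\leq0$. We apply Lemma \ref{lem:duhamel} and let $\epsilon\to0$. Since $U$ solves the heat equation, $x\in\Omega$ and $x^*\notin\overline\Omega$, we get
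\begin{equation}\label{eq:comparison}
k_{H_x}(t,x,y)\leq k_\Omega(t,x,y)\qquad\text{for all }y\in\overline\Omega,\ t>0.
\end{equation}
For $y=x$ this is the claimed lower bound.

\emph{Step 2. The upper bound.}
Let $u:=k_\Omega(t/2,x,\cdot)$ and $w:=k_{H_x}(t/2,x,\cdot)$. These are probability densities on $\Omega$ and $H_x$, respectively, and $w\leq u$ on $\Omega$ by \eqref{eq:comparison}. By the semigroup property,
\[
k_\Omega(t,x,x)-k_{H_x}(t,x,x)=\int_\Omega u^2-\int_{H_x}w^2\leq2\|u\|_\infty\int_\Omega(u-w)=2\|u\|_\infty\int_{H_x\setminus\Omega}w.
\]
Now $w\leq2g_{t/2}(\cdot-x)$ on $H_x$, and $\|u\|_\infty\lesssim V_\Omega(x,\sqrt t)^{-1}$ by Lemma \ref{lem:LY} and \eqref{eq:basic}.
\end{proof}

\subsection{The identity for the remainder}

\begin{proof}[Proof of Theorem \ref{thm:identity}]
For $z\in\partial\Omega$ we write $a=(z-y)\cdot\nu(z)$ for all $y\in\R^d$.

\emph{Step 1. The volume term.}
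Fix $y\in\Omega$. Applying Lemma \ref{lem:duhamel} to $g_s(\cdot-y)$ at the point $y$ and letting $\epsilon\to0$, we find
\[
k_\Omega(t,y,y)-(4\pi t)^{-d/2}=\int_0^t\!\int k_\Omega(t-s,y,z)\,\frac a{2s}\,g_s(y-z)\,d\sigma(z)\,ds.
\]
The integrand is nonnegative, so Tonelli's theorem gives
\begin{equation}\label{eq:first}
\Tr(e^{t\Delta_\Omega})-\frac{|\Omega|}{(4\pi t)^{d/2}}=\int I\,d\sigma,\qquad I(z):=\int_0^t\!\int_\Omega k_\Omega(t-s,z,y)\,\frac a{2s}\,g_s(y-z)\,dy\,ds.
\end{equation}

\emph{Step 2. The perimeter term.}
Fix $z\in\partial\Omega$ and let
\[
U(s,y):=\tfrac12\,g_s(y-z)\bigl(a+M_s(a)\bigr).
\]
The function $g_s(y-z)M_s(a)$ solves the heat equation: it is the product of the $(d-1)$-dimensional Gauss kernel in the directions orthogonal to $\nu(z)$ and of $(4\pi s)^{-1/2}\int_a^\infty e^{-\tau^2/(4s)}d\tau$. The function $\frac a{2s}g_s(y-z)=\nu(z)\cdot\nabla g_s(y-z)$ is a solution as well. Therefore
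\[
(\partial_s-\Delta)U=\frac a{2s}\,g_s(y-z),\qquad U(t,z)=\frac{\sqrt{\pi t}}2\,(4\pi t)^{-d/2}.
\]
Since $1+M_s'(a)=\frac a{2s}M_s(a)$ and $\nabla a=-\nu(z)$,
\[
-\nabla U=\frac{g_s(y-z)}{4s}\Bigl[\bigl(a+M_s(a)\bigr)(y-z)+aM_s(a)\,\nu(z)\Bigr].
\]
On $\overline\Omega$ we have $0\leq a\leq|y-z|$ and $M_s(a)\leq\sqrt{\pi s}$, so
\[
s^{-1/2}|U|+|\nabla U|\lesssim s^{-d/2}e^{-|y-z|^2/(5s)}.
\]
Apply Lemma \ref{lem:duhamel} at the point $z$. The first term there is $O(\sqrt\epsilon)$. Splitting the time integral at $t/2$ and using \eqref{eq:crude}, we see that the boundary term converges absolutely on $(0,t)$, with a bound independent of $z$. Letting $\epsilon\to0$, we obtain
\[
I(z)-\frac{\sqrt{\pi t}}{2(4\pi t)^{d/2}}=\int_0^t\!\int k_\Omega(t-s,z,y)\,\frac{g_s(y-z)}{4s}\bigl[ab+(b+\gamma a)M_s(a)\bigr]\,d\sigma(y)\,ds.
\]

\emph{Step 3. Symmetrization.}
Integrate the last identity in $z$. By \eqref{eq:first}, the left side becomes $(4\pi t)^{-d/2}R_\Omega(t)$. Interchanging $y$ and $z$ swaps $a$ and $b$, and leaves $k_\Omega$, $g_s$ and $\gamma$ unchanged. We may thus replace the bracket by one half of
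\[
2ab+(b+\gamma a)M_s(a)+(a+\gamma b)M_s(b),
\]
and this expression equals $Q_s$.
\end{proof}

\section{The third term}\label{sec:third}

In this section we prove Theorem \ref{thm:third}. We regard the formula of Theorem \ref{thm:identity} as an integral over chords of $\Omega$. Short chords with a given direction lie near points where lines of that direction touch $\Omega$, and almost all such points are regular points or ridge points. We use the notation $D_\omega$, $\lambda_\omega$ and $J$ introduced before Lemma \ref{lem:chords}. We assume that $B_{\rin}\subset\Omega$, and put $r_0:=\rin/2$.

\begin{proof}[Proof of Theorem \ref{thm:third}]
\emph{Step 1. An integral over chords.}
For a chord $[z,y]$ of an open convex set $K$, with given normals at its endpoints and $J>0$, define
\[
F_K(y,z):=(4\pi)^{d/2}\int_0^1k_K(1-s,y,z)\,g_s(y-z)\,\frac{Q_s}{8sJ}\,ds.
\]
For chords of $\Omega$ write $F^t(y,z):=F_{\Omega/\sqrt t}(y/\sqrt t,z/\sqrt t)$.

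If $y,z\in\partial\Omega$ and $r<r_0$, then $z\cdot\nu(z)\geq\rin$ and $z\cdot\nu(y)\geq\rin/2$. Hence $J\gtrsim_\Omega a+b$. By \eqref{eq:crude}, the pairs with $r\geq r_0$ make an exponentially small contribution in Theorem \ref{thm:identity} as $t\to0$. Scaling and \eqref{eq:chord2} thus give
\begin{equation}\label{eq:chordform}
\frac{R_\Omega(t)}t=\int_{\Sph}\int_0^{r_0/\sqrt t}\rho^d\int_{\{\lambda_\omega=\rho\sqrt t\}}F^t\,d\Haus^{d-2}\,d\rho\,d\omega+o(1).
\end{equation}
The rescaled chord has length $\rho$, so for it $Q_s\leq(a+b)(\rho+2\sqrt{\pi s})$. By \eqref{eq:crude}, for $t\leq1$ the integrand in the definition of $F^t$ is
\begin{equation}\label{eq:majorant}
\lesssim_\Omega u^{-(d+1)/2}e^{-\rho^2/(5u)},\qquad u:=s(1-s).
\end{equation}
The integral of the right side against $\rho^d\,d\rho$ is finite and independent of $s$. This majorant justifies all passages to the limit below.

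\emph{Step 2. Parametrizing the level sets.}
By Lemma \ref{lem:facts}(b) we may assume that no segment in $\partial\Omega$ is parallel to $\omega$. Each $\xi\in\partial D_\omega$ is then the projection of exactly one point $p=p(\xi)\in\partial\Omega$.

The function $\epsilon\mapsto\lambda_\omega((1-\epsilon)\xi)$ is concave on $(0,1]$, tends to $0$ as $\epsilon\to0$, and is at least $2\rin$ at $\epsilon=1$. So it takes each value $r\in(0,r_0)$ at exactly one $\epsilon$, and $\epsilon\leq r/(2\rin)$. The map $\xi\mapsto\xi_r:=(1-\epsilon)\xi$ is the radial projection of $\partial D_\omega$ onto the convex surface $\{\lambda_\omega=r\}$. Its Jacobian is
\[
(1-\epsilon)^{d-2}\,\frac{\xi\cdot n(\xi)}{\xi\cdot n_r(\xi_r)},
\]
where $n$ and $n_r$ are the outer normals of the two surfaces. Both surfaces enclose $\frac34D_\omega$, so the Jacobian is $\lesssim_\Omega1$. It tends to $1$ as $r\to0$ wherever $n(\xi)$ is unique.

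By Lemma \ref{lem:facts}(c), $p(\xi)$ is regular or a ridge point for $\Haus^{d-2}$-almost every $\xi$. Moreover, $\Haus^{d-2}$ is $\sigma$-finite on $\Sigma$. By Fubini's theorem, for almost every $\omega$ the points $p\in\Sigma$ for which $\omega$ is parallel to a face of $T_p$ form an $\Haus^{d-2}$-null set. We discard them.

\emph{Step 3. The pointwise limit.}
Fix $\omega$, $\xi$ and $\rho$, let $r=\rho\sqrt t$, and let $[z,y]$ be the chord over $\xi_r$. Then $y,z\to p$ as $t\to0$.

Suppose first that $p$ is regular. All normals at points tending to $p$ then tend to $\nu(p)$. Hence $(\Omega-z)/\sqrt t$ converges locally to a half-space with $0$ and $\rho\omega$ on its boundary. By Lemma \ref{lem:conv}, the heat kernel in $F^t$ tends to $2g_{1-s}(\rho\omega)$. For the rescaled chord we have $\gamma\to1$, $J/(a+b)\to1$ and $a+b=\rho\,\omega\cdot(\nu(y)-\nu(z))\to0$. So $Q_s/J\to2\sqrt{\pi s}$ by \eqref{eq:Q}. Since $(4\pi)^{d/2}g_{1-s}g_s=g_{s(1-s)}$,
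\[
F^t(y,z)\to F(T_p,\omega,\rho):=\int_0^1\frac{\sqrt\pi}{2\sqrt s}\,g_{s(1-s)}(\rho\omega)\,ds.
\]
Using $\kappa_{d-1}\int_0^\infty\rho^dg_u(\rho\omega)\,d\rho=\int_{\R^d}(x_1)_+\,g_u(x)\,dx=\sqrt{u/\pi}$, we compute
\begin{equation}\label{eq:f0}
\int_0^\infty\rho^dF(T_p,\omega,\rho)\,d\rho=\frac1{2\kappa_{d-1}}\int_0^1\sqrt{1-s}\,ds=\frac1{3\kappa_{d-1}}=:f_0.
\end{equation}

Suppose next that $p\in\Sigma$, say $T_p=\{x:x\cdot n_1<0,\ x\cdot n_2<0\}$. The line $p+\R\omega$ misses $\Omega$, so $\pm\omega\notin T_p$, and we may assume that $\omega\cdot n_1>0>\omega\cdot n_2$. Apply the map $x\mapsto(x-p)/\epsilon$. The images of $\Omega$ increase to $T_p$ as $\epsilon\to0$, and the line through $y$ and $z$ is sent to the fixed line $-p+\R\omega$. Since $-p\in T_p$, this line cuts out a bounded chord of $T_p$ whose endpoints lie on the two faces and off the edge. It follows that $r/\epsilon$ has a positive finite limit, that $\nu(y)\to n_1$, and that $\nu(z)\to n_2$. By Lemma \ref{lem:conv}, $F^t(y,z)$ tends to the value of $F_{T_p}$ on the chord of $T_p$ with direction $\omega$ and length $\rho$. This chord is unique up to translation along the edge. We again denote the limit by $F(T_p,\omega,\rho)$.

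\emph{Step 4. The form of the limit.}
Let $f(T,\omega):=\int_0^\infty\rho^dF(T,\omega,\rho)\,d\rho$. By \eqref{eq:majorant}, $f(T_p,\omega)\lesssim_\Omega1$. Dominated convergence in \eqref{eq:chordform} and Lemma \ref{lem:facts}(a) give
\[
\lim_{t\to0}\frac{R_\Omega(t)}t=\frac{2\pi}3\,v_{d-2}(\Omega)+\int_{\Sph}\int_{\partial D_\omega}\bigl(f(T_{p(\xi)},\omega)-f_0\bigr)\,d\Haus^{d-2}(\xi)\,d\omega.
\]
The last integral converges absolutely, and by \eqref{eq:f0} only ridge points contribute to it. A point $p\in\Sigma$ is of the form $p(\xi)$ exactly when $\pm\omega\notin T_p$.

Up to a null set, $\Sigma$ is a countable disjoint union of Borel subsets of $(d-2)$-dimensional $C^1$ manifolds. At a density point $p$ of such a subset, the tangent space of the manifold is a linear subspace of $\overline{T_p}$, so it is the edge of $T_p$. On this space the projection onto $\omega^\perp$ has Jacobian $|\omega'|$, where $\omega'$ is the component of $\omega$ orthogonal to the edge. The area formula and Fubini's theorem now give
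\begin{equation}\label{eq:form}
\lim_{t\to0}\frac{R_\Omega(t)}t=\frac{2\pi}3\,v_{d-2}(\Omega)+\int_\Sigma\psi(\theta(p))\,d\Haus^{d-2}(p),
\end{equation}
with an absolutely convergent integral. Here, with $T=W_\theta\times\R^{d-2}$,
\[
\psi(\theta):=\int_{\{\omega\in\Sph:\,\pm\omega\notin T\}}\bigl(f(T,\omega)-f_0\bigr)|\omega'|\,d\omega.
\]
The function $\psi$ does not depend on $\Omega$. It is Borel measurable by Lemma \ref{lem:conv}, and it is finite because every angle occurs in some polytope.

\emph{Step 5. Identifying $\psi$.}
Let $\Pi$ be a convex polygon with angles $\theta_i$, and take $\Omega=\eta\Pi\times(0,1)^{d-2}$ with $\eta>0$ small. The heat trace factorizes, and $\sqrt{4\pi t}\,\Tr(e^{t\Delta_{(0,1)}})=1+\sqrt{\pi t}+O(e^{-1/t})$. By \eqref{eq:polygon} and $\sum_i(\pi-\theta_i)=2\pi$, the left side of \eqref{eq:form} equals
\[
\sum_i\frac{\pi^2-\theta_i^2}{6\theta_i}+O(\eta)=\frac{2\pi}3+\sum_i\frac{(\pi-\theta_i)^2}{6\theta_i}+O(\eta).
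\]
On the right side, $v_{d-2}(\Omega)\to1$ as $\eta\to0$. Each vertex of $\Pi$ gives a ridge of measure $1$, and the remaining ridges have angle $\pi/2$ and total measure $O(\eta)$. Letting $\eta\to0$, we see that
\[
\phi(\alpha):=\psi(\pi-\alpha)-\frac{\alpha^2}{6(\pi-\alpha)}
\]
satisfies $\sum_i\phi(\alpha_i)=0$ whenever the $\alpha_i$ are the exterior angles of a convex polygon.

Every finite list of numbers in $(0,\pi)$ with sum $2\pi$ arises in this way. If $\alpha+\alpha'<\pi$, complete each of the lists $(\alpha,\alpha')$ and $(\alpha+\alpha')$ by two angles $\pi-(\alpha+\alpha')/2$. This shows that $\phi(\alpha+\alpha')=\phi(\alpha)+\phi(\alpha')$. Being measurable, $\phi$ is linear, and the square gives $\phi(\pi/2)=0$. Hence $\phi=0$, and \eqref{eq:form} is the assertion of the theorem.
\end{proof}

\appendix

\section{Tools from convex geometry}\label{app}

We use freely that perimeter is monotone under inclusion of convex sets. By the coarea formula, it follows that the inradius of a bounded convex set is at least its volume divided by its perimeter. Moreover, for $x\in\overline\Omega$, $\rho>0$ and $\lambda\geq1$,
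\begin{equation}\label{eq:basic}
\sigma(B_\rho(x))\lesssim\rho^{d-1},\qquad V_\Omega(x,\lambda\rho)\leq\lambda^dV_\Omega(x,\rho);
\end{equation}
see \cite[Appendix A]{FL}.

\subsection{The signed distance}

If $h(n):=\sup_{x\in\Omega}x\cdot n$ is the support function, then
\begin{equation}\label{eq:support}
\delta(x)=\max_{n\in\Sph}\bigl(x\cdot n-h(n)\bigr).
\end{equation}
So $\delta$ is convex, and $|\nabla\delta|=1$ almost everywhere. Recall that $\mu=\Delta\delta$. The first inequality in part (b) below is due to Larson \cite{La}.

\begin{lemma}\label{lem:mu}
\begin{enumerate}
\item[(a)] The image of $\mu$ under $\delta$ is $dP$.
\item[(b)] For $s>0$ we have $P(-s)\geq(1-s/\rin)_+^{d-1}P(0)$ and $P(s)\leq(1+s/\rin)^{d-1}P(0)$.
\item[(c)] If $\ell\leq\delta$ is affine and $\ell(x)=\delta(x)$, then for all $\rho>0$
\[
\rho^{2-d}\mu(B_{\rho/2}(x))\lesssim\sup_{B_\rho(x)}(\delta-\ell)\lesssim\rho^{2-d}\mu(B_{2\rho}(x)).
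\]
In particular, $\mu(B_\rho(x))\lesssim\rho^{d-1}$ for all $x\in\R^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\chi\in C_c^\infty(\R)$ the function $\chi(\delta)$ is Lipschitz with compact support. Integration by parts and the coarea formula give
\[
\int\chi(\delta)\,d\mu=-\int\chi'(\delta)\,dx=-\int\chi'(s)P(s)\,ds=\int\chi\,dP.
\]

(b) Assume that $B_{\rin}\subset\Omega$, so that $h\geq\rin$. By \eqref{eq:support}, $\{\delta<s\}\subset(1+s/\rin)\Omega$ and, if $s<\rin$, $(1-s/\rin)\Omega\subset\{\delta<-s\}$. Now compare perimeters.

(c) We may take $x=0$ and $\rho=1$. The first inequality follows by testing $\mu=\Delta(\delta-\ell)$ with a cut-off function. For the second, note that the Hessian of $\delta$ is a positive semidefinite matrix-valued measure, so $|D^2\delta|\leq\mu$. Two applications of Poincar\'e's inequality give an affine function $\tilde\ell$ with $\|\delta-\tilde\ell\|_{L^1(B_2)}\lesssim\mu(B_2)$. Every convex function $\varphi$ satisfies $\sup_{B_1}|\varphi|\lesssim\|\varphi\|_{L^1(B_2)}$; see \cite[Section 6.3]{EG}. Thus, for $y\in B_1$,
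\[
(\delta-\ell)(y)\leq\delta(y)+\delta(-y)-2\delta(0)\leq4\sup_{B_1}|\delta-\tilde\ell|\lesssim\mu(B_2).
\]
The last assertion holds because $\delta-\ell$ is $2$-Lipschitz.
\end{proof}

\subsection{Chords and projections}

For $\omega\in\Sph$ let $D_\omega$ be the orthogonal projection of $\Omega$ onto $\omega^\perp$. For $\xi\in D_\omega$ the line $\xi+\R\omega$ meets $\overline\Omega$ in a chord $[z,y]$ with $y-z=\lambda_\omega(\xi)\,\omega$. The function $\lambda_\omega$ is positive and concave on $D_\omega$. In this way, functions of $(y,z)$ become functions of $(\omega,\xi)$. With the notation \eqref{eq:abr}, put
\[
J:=|a\,\nu(y)+b\,\nu(z)|.
\]
The first of the following formulas is classical in integral geometry; see \cite{Sa}.

\begin{lemma}\label{lem:chords}
For every Borel function $f\geq0$ on $\partial\Omega\times\partial\Omega$,
\begin{align}
\iint f\,\frac{ab}{r^{d+1}}\,d\sigma\,d\sigma&=\int_{\Sph}\int_{D_\omega}f\,d\xi\,d\omega,\label{eq:chord1}\\
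\iint fJ\,d\sigma\,d\sigma&=\int_{\Sph}\int_0^\infty r^d\int_{\{\lambda_\omega=r\}}f\,d\Haus^{d-2}\,dr\,d\omega.\label{eq:chord2}
\end{align}
\end{lemma}

\begin{proof}
For regular $z$, the map $y\mapsto\omega=(y-z)/r$ is a bijection from $\{y\in\partial\Omega:a>0\}$ onto $\{\omega:\omega\cdot\nu(z)<0\}$, with Jacobian $b/r^d$. For fixed $\omega$, the projection $z\mapsto\xi$ maps the regular points with $\omega\cdot\nu(z)<0$ bijectively onto almost all of $D_\omega$, with Jacobian $a/r$. This proves \eqref{eq:chord1}.

Writing the two sides of $\partial\Omega$ as graphs over $D_\omega$, we see that $\nabla\lambda_\omega$ is almost everywhere the projection of $-r(\nu(y)/b+\nu(z)/a)$ onto $\omega^\perp$. This vector is already orthogonal to $\omega$, so $|\nabla\lambda_\omega|=rJ/(ab)$. If $y,z$ are regular and $ab=0$, then they have the same supporting hyperplane, and $a=b=J=0$. Hence, by \eqref{eq:chord1}, the left side of \eqref{eq:chord2} equals $\int_{\Sph}\int_{D_\omega}f\lambda_\omega^d|\nabla\lambda_\omega|\,d\xi\,d\omega$. The coarea formula gives the claim.
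\end{proof}

We also need three known facts; see \cite[Sections 5.3, 2.3 and 2.2]{Sch}.

\begin{lemma}\label{lem:facts}
\begin{enumerate}
\item[(a)] $\int_{\Sph}\Haus^{d-2}(\partial D_\omega)\,d\omega=2\pi\kappa_{d-1}v_{d-2}(\Omega)$.
\item[(b)] For almost every $\omega\in\Sph$, no segment in $\partial\Omega$ is parallel to $\omega$.
\item[(c)] The non-regular boundary points are covered by countably many Lipschitz images of $\R^{d-2}$, and $\Haus^{d-2}$-almost all of them are ridge points.
\end{enumerate}
\end{lemma}

Part (a) is Kubota's formula, and (b) is a theorem of Ewald, Larman and Rogers \cite{ELR}. For (c), note that the nearest-point map onto $\overline\Omega$ is Lipschitz, and that every boundary point whose normal cone has dimension at least $d-j$ lies in the image of a $j$-dimensional affine subspace spanned by rational points. Apply this with $j=d-2$ and, if $d\geq3$, with $j=d-3$.

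\subsection{A local lower bound}

Recall the function $E$ from \eqref{eq:E}.

\begin{lemma}\label{lem:geom}
There is an $L\geq1$, depending only on $d$, such that for all $p\in\partial\Omega$ and $\rho>0$
\[
\rho^{1-d}\mu(B_\rho(p))\,V_\Omega(p,\rho)\lesssim\iint_{B_{L\rho}(p)\times B_{L\rho}(p)}E\,d\sigma\,d\sigma.
\]
\end{lemma}

\begin{proof}
We may take $p=0$ and $\rho=1$. Put $\beta:=1/(d\,2^{d+2})$, $N:=30/\beta^2$ and $L:=2N$.

\emph{Step 1. The thin case.}
Assume that $V_\Omega(0,2N)\leq|B_N|/4$, and let $x\in\Omega\cap B_1$. By convexity, $x+N\omega\in\Omega$ for at most a quarter of all directions $\omega$. So for at least half of the directions, the chord through $x$ has both endpoints in $B_{2N}$. By \eqref{eq:chord1},
\begin{align*}
\iint_{B_{2N}\times B_{2N}}\frac{ab}{r^d}\,d\sigma\,d\sigma&=\int_{\Sph}\bigl|\{x\in\Omega:(x+\R\omega)\cap\overline\Omega\subset B_{2N}\}\bigr|\,d\omega\\
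&\gtrsim V_\Omega(0,1).
\end{align*}
Since $\mu(B_1)\lesssim1$, the lemma holds in this case.

\emph{Step 2. A reduction in the remaining case.}
Assume now that $V_\Omega(0,2N)>|B_N|/4$. Then the inradius of $\Omega\cap B_{2N}$ is at least $|B_N|/(4\Haus^{d-1}(\partial B_{2N}))=2\beta N$. Choose $q\in B_{2N}$ with $B_{2\beta N}(q)\subset\Omega$, and let $e:=-q/|q|$. For $y\in\partial\Omega$ we have $(y-q)\cdot\nu(y)\geq2\beta N$, and therefore
\begin{equation}\label{eq:cone}
e\cdot\nu(y)\geq\beta/2\qquad\text{for }y\in\partial\Omega\cap B_{\beta N}.
\end{equation}
For two such points, $1+\gamma=|\nu(y)+\nu(z)|^2/2\geq\beta^2/2$, so $E(y,z)\gtrsim a$.

By \eqref{eq:basic} we have $V_\Omega(0,1)\gtrsim1$, while $|B_1\setminus\Omega|\geq|B_1|/2$. The relative isoperimetric inequality gives $\sigma(B_1)\gtrsim1$. Fix $z\in\partial\Omega\cap B_1$, and put
\[
\ell(x):=(x-z)\cdot\nu(z),\qquad G:=B_{10}\cap\{\ell<0\}\setminus\Omega.
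\]
It suffices to show that
\begin{equation}\label{eq:gap}
\mu(B_1)\lesssim|G|\lesssim\int_{B_{\beta N}}a\,d\sigma(y),
\end{equation}
since the lemma then follows by integrating in $z$.

\emph{Step 3. The second inequality in \eqref{eq:gap}.}
Let $x\in G$. Then $0\leq\delta(x)<10$ and $\delta(x+q)\leq10-2\beta N\leq-\beta N$. By convexity of $\delta$, there is an $s$ with $0\leq s\leq10|q|/(\beta N)\leq20/\beta$ such that $y:=x-se\in\partial\Omega$. We have $|y|<10+20/\beta\leq\beta N$ and, by \eqref{eq:cone},
\[
a=-\ell(y)=-\ell(x)+s\,e\cdot\nu(z)\geq s\beta/2.
\]
Thus $G\subset\{y+se:y\in\partial\Omega\cap B_{\beta N},\ 0\leq s\leq2a/\beta\}$. This set has volume at most $(2/\beta)\int_{B_{\beta N}}a\,d\sigma(y)$.

\emph{Step 4. The first inequality in \eqref{eq:gap}.}
Let $\eta$ be the maximum of $\delta-\ell$ on $\overline{B_4(z)}$, attained at $x$. By Lemma \ref{lem:mu}(c), $\mu(B_1)\leq\mu(B_2(z))\lesssim\eta$, and we may assume that $\eta>0$. Let $n$ attain the maximum in \eqref{eq:support} at $x$, and put $m:=h(n)-z\cdot n\geq0$. Then
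\[
\eta+m=(x-z)\cdot(n-\nu(z))\leq4|n-\nu(z)|.
\]
The unit vector $u:=(n-\nu(z))/|n-\nu(z)|$ satisfies $u\cdot n=-u\cdot\nu(z)=|n-\nu(z)|/2$. In particular, $8u\cdot n\geq m$.

If $w\in B_1$ and $w\cdot\nu(z)<0<w\cdot n$, then the point $x':=z+8u+w\in B_{10}$ satisfies $\ell(x')<0$ and $x'\cdot n>h(n)$. Hence $x'\in G$. These vectors $w$ fill the intersection of $B_1$ with a wedge of angle at least $|n-\nu(z)|\geq\eta/4$. Therefore $|G|\gtrsim\eta\gtrsim\mu(B_1)$.
\end{proof}

\end{document}
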